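\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Sep}{Sep}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Limits of spheres and projective spaces]
{A short proof of the limit theorem for spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Shioya proved that spheres and complex projective spaces of growing
  dimension form a L\'evy family, infinitely dissipate, or converge to a
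  virtual Gaussian space or its Hopf quotient, according to the ratio of
  the radius to the square root of the dimension.
  We give a short proof that starts from the definitions.
  The convergence is obtained by applying one extension lemma twice to a
  normalized Gaussian vector.
  The proof needs no metric on the space of pyramids, no compactness
  theorem, and no isoperimetric inequality, and it treats the Euclidean
  and Riemannian distances together.
\end{abstract}

\maketitle

\section{Introduction}

In Gromov's geometry of metric measure spaces
\cite[\S 3$\frac12$]{Gromov}, a space $X$ is studied through the family
$\cP_X$ of its $1$-Lipschitz images, called its \emph{pyramid}.
Pyramids may converge even if the dimensions of the spaces diverge.
The two extreme behaviors are that of a \emph{L\'evy family}, on which
$1$-Lipschitz functions become almost constant, and
\emph{infinite dissipation}, in which the measure splits into pieces that
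move arbitrarily far apart.
Shioya \cite{Shioya} showed that spheres and complex projective spaces
pass from one extreme to the other as the radius grows, and he identified
the limit at the critical radius.
This paper gives a simpler proof of his theorem.

We fix the notation for the statement.
Let $(F,G)$ be one of the pairs
\[
  (\R,\{1\}),\qquad (\R,\{\pm1\}),\qquad (\C,S^1),\qquad (\HH,S^3),
\]
and put $\beta := \dim_\R F$.
The group $G$ of unit scalars acts on $F^k = \R^{\beta k}$ by left
multiplication.
Given positive real numbers $r_n$, $n=1,2,\dots$, we set
\[
  m_n := \beta(n+1)-1,\qquad
  X_n := S^{m_n}(r_n)/G,\qquad
  \lambda_n := r_n/\sqrt{m_n},
\]
where $S^{m_n}(r_n) \subset F^{n+1}$ is the centered sphere of radius
$r_n$.
The sphere carries its uniform probability measure and either the
Euclidean or the Riemannian distance, and $X_n$ carries the quotient
structure.
The first pair gives $X_n = S^n(r_n)$ and $\lambda_n = r_n/\sqrt{n}$.
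The third gives $X_n = \C P^n(r_n)$ and $\lambda_n = r_n/\sqrt{2n+1}$,
and the Riemannian distance then induces the scaled Fubini-Study distance.
The other two pairs give the real and quaternionic projective spaces.
We write $\cP_{\Gamma^\infty_{\lambda^2}/G}$ for the quotient by $G$ of the
virtual infinite-dimensional Gaussian space with variance $\lambda^2$
(see \S\ref{sec:Gaussian}).

\begin{thm} \label{thm:main}
  The following hold for each of the two distances.
  \begin{enumerate}
  \item $\{X_n\}$ is a L\'evy family if and only if $\lambda_n \to 0$.
  \item $\{X_n\}$ infinitely dissipates if and only if
    $\lambda_n \to +\infty$.
  \item If $\lambda_n \to \lambda$ with $0 < \lambda < +\infty$, then
    $\cP_{X_n}$ converges weakly to $\cP_{\Gamma^\infty_{\lambda^2}/G}$.
  \end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{Shioya}, and our proof applies unchanged
along any subsequence of $\{n\}$.
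In \cite{Shioya}, (3) is restricted to the Euclidean distance.
Kazukawa \cite{Kazukawa} later showed that this restriction is unnecessary,
by combining the Euclidean case with his theorems on metric transforms of
pyramids.

The proof of (3) in \cite{Shioya} takes a subsequential limit by the
compactness of the space of pyramids and bounds this limit from both sides.
The lower bound comes from the Maxwell-Boltzmann distribution law.
The upper bound comes from projecting the Gaussian measure to a slightly
smaller sphere.
To pass to the limit, Shioya constructs a metric on the space of pyramids
and compares it with the observable, box, and Prokhorov distances.
Parts (1) and (2) are derived from L\'evy's isoperimetric inequality
through the normal law \`a la L\'evy.
The theorem is also treated in the book \cite{Shioya:book}, and it has been
extended to Stiefel and flag manifolds \cite{ST} and to ellipsoids
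\cite{KS}.
Recent work realizes the limit by the Wiener space \cite{GSV} and obtains
Gaussian limits of the classical groups by Fock space methods \cite{CSUY}.

We keep the radial projection, which is the geometric idea of
\cite{Shioya}, and remove the general theory around it.
Lemma \ref{lem:key} states that if the inequality defining the box distance
between $X$ and $Y$ holds on one side only, then $Y$ is still close to
$\cP_X$.
We parametrize the Gaussian spaces by a Gaussian vector and the sphere by
the normalization of the same vector.
The two conditions in the definition of weak convergence then follow from
this lemma, used once in each direction.
Only bounded distances matter in the argument, so the Riemannian case costs
no more than the inequality $\sin t \ge t-t^3/6$.
For (1) and (2) it is enough to know the order of magnitude of two
invariants, which we obtain by averaging over rotations.
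Beyond standard calculus and measure theory, we use only the law of large
numbers and the triangle inequality for the box distance.

The individual ingredients have earlier sources.
Lemma \ref{lem:key} combines McShane's extension formula \cite{McShane}
with the Kuratowski embedding.
It is a variant of \cite[Lemma 5.4]{Shioya:book}, which concerns maps to
$(\R^N,\|\cdot\|_\infty)$ that are $1$-Lipschitz up to an additive error in
Gromov's sense; see \cite{GV} for such maps to $\ell^\infty$.
Its hypothesis is the Lipschitz order with additive error of Nakajima
\cite{Nakajima} (cf.~\cite{KY}), written in terms of parameters.
Normalizing a Gaussian vector is a classical way to prove the
Maxwell-Boltzmann law (cf.~\cite{DF}), and Lemma \ref{lem:mean} is a
spherical form of the rotation argument of Maurey and Pisier \cite{Pisier}.
Our contribution is the observation that these elementary devices suffice
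for the whole theorem.

\section{Preliminaries}

We recall the definitions that enter Theorem \ref{thm:main}, with the
conventions of \cite{Shioya,Shioya:book}.

\subsection{mm-Spaces and their invariants}

An \emph{mm-space} is a complete separable metric space $(X,d_X)$ together
with a Borel probability measure $\mu_X$ of full support.
We identify mm-spaces under measure-preserving isometries and write $\cX$
for the resulting set.
We write $Y \prec X$ if some $1$-Lipschitz map $f : X \to Y$ satisfies
$f_*\mu_X = \mu_Y$.
If a compact group $G$ acts isometrically on $X$, then $X/G$ is given the
push-forward measure and the distance
$d_{X/G}([x],[y]) := \min_{u \in G} d_X(x,uy)$.

\begin{defn}[Observable diameter and L\'evy family]
  For $\kappa > 0$, put
  \[
    \ObsDiam(X;-\kappa) := \sup_f \,
    \inf\{\,\diam B \mid f_*\mu_X(B) \ge 1-\kappa\,\},
  \]
  where $f : X \to \R$ is $1$-Lipschitz and $B \subset \R$ is Borel.
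  A sequence $\{X_n\}$ is a \emph{L\'evy family} if
  $\ObsDiam(X_n;-\kappa) \to 0$ for every $\kappa > 0$.
\end{defn}

\begin{defn}[Separation distance and dissipation]
  For $N \ge 1$ and $\kappa_0,\dots,\kappa_N > 0$ with
  $\sum_i \kappa_i < 1$, put
  \[
    \Sep(X;\kappa_0,\dots,\kappa_N)
    := \sup \min_{i \neq j} d_X(A_i,A_j),
  \]
  the supremum being over Borel sets $A_i \subset X$ with
  $\mu_X(A_i) \ge \kappa_i$.
  A sequence $\{X_n\}$ \emph{infinitely dissipates} if
  $\Sep(X_n;\kappa_0,\dots,\kappa_N) \to +\infty$ for all such
  $\kappa_0,\dots,\kappa_N$.
\end{defn}

\subsection{Box distance and pyramids}

Let $\cL^1$ be the Lebesgue measure on $I := [\,0,1\,)$.
A \emph{parameter} of $X$ is a Borel map $\varphi : I \to X$ with
$\varphi_*\cL^1 = \mu_X$.

\begin{defn}[Box distance]
  $\square(X,Y)$ is the infimum of the numbers $\varepsilon > 0$ for which
  one can find parameters $\varphi$ of $X$ and $\psi$ of $Y$ and a Borel
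  set $I_0 \subset I$ with $\cL^1(I_0) \ge 1-\varepsilon$ such that
  \[
    |\,d_X(\varphi(s),\varphi(t)) - d_Y(\psi(s),\psi(t))\,|
    \le \varepsilon \qquad (s,t \in I_0).
  \]
\end{defn}

The function $\square$ is a metric on $\cX$
\cite[Theorem 4.10]{Shioya:book}.
A \emph{pyramid} is a nonempty $\square$-closed subset of $\cX$ that is
directed and downward closed for $\prec$.
The pyramid of $X$ is $\cP_X := \{\,Y \in \cX \mid Y \prec X\,\}$.
We put $\square(Y,\cP) := \inf_{Z \in \cP} \square(Y,Z)$.

\begin{defn}[Weak convergence] \label{defn:weak}
  Pyramids $\cP_n$ \emph{converge weakly} to a pyramid $\cP$ if
  \begin{enumerate}
  \item[(i)] $\square(Y,\cP_n) \to 0$ for every $Y \in \cP$;
  \item[(ii)] every $Y \in \cX$ with
    $\liminf_{n\to\infty} \square(Y,\cP_n) = 0$ belongs to $\cP$.
  \end{enumerate}
\end{defn}

\section{Distance to a pyramid}

The next lemma is our only tool for handling pyramids.

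\begin{lem} \label{lem:key}
  Let $\varphi$ and $\psi$ be parameters of mm-spaces $X$ and $Y$, and let
  $0 < \varepsilon < 1$.
  Suppose that a Borel set $I_0 \subset I$ satisfies
  $\cL^1(I_0) \ge 1-\varepsilon$ and
  \[
    d_Y(\psi(s),\psi(t)) \le d_X(\varphi(s),\varphi(t)) + \varepsilon
    \qquad (s,t \in I_0).
  \]
  Then $\square(Y,\cP_X) \le \varepsilon$.
\end{lem}

\begin{proof}
  For each $y \in Y$, the function
  \[
    f_y(x) := \inf_{s \in I_0}
    \{\,d_X(x,\varphi(s)) + d_Y(\psi(s),y)\,\}
  \]
  is $1$-Lipschitz on $X$.
  Hence $d'(x,x') := \sup_{y \in Y} |f_y(x)-f_y(x')|$ is a pseudo-metric
  with $d' \le d_X$.
  Let $Z$ be the completion of the metric quotient of $(X,d')$.
  The natural map $q : X \to Z$ is $1$-Lipschitz with dense image.
  With the measure $q_*\mu_X$, the space $Z$ therefore belongs to $\cP_X$,
  and $q\circ\varphi$ is a parameter of $Z$.

  For $t \in I_0$ and $y \in Y$ we have
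  \[
    d_Y(\psi(t),y) - \varepsilon \le f_y(\varphi(t)) \le d_Y(\psi(t),y).
  \]
  The first inequality follows from the hypothesis and the triangle
  inequality, and the second by taking $s = t$.
  So, for $s,t \in I_0$, the numbers
  \[
    |f_y(\varphi(s))-f_y(\varphi(t))| \quad\text{and}\quad
    |d_Y(\psi(s),y)-d_Y(\psi(t),y)|
  \]
  differ by at most $\varepsilon$.
  Their suprema over $y$ are $d_Z(q\varphi(s),q\varphi(t))$ and
  $d_Y(\psi(s),\psi(t))$, respectively.
  Thus $\square(Y,Z) \le \varepsilon$.
\end{proof}

\section{Gaussian spaces and their parameters}
\label{sec:Gaussian}

For $\lambda > 0$, let $\Gamma^{\beta k}_{\lambda^2}$ be the space $F^k$
with the Euclidean norm $\|\cdot\|$ and the centered Gaussian measure of
variance $\lambda^2$ in each real coordinate.
Put $W_k := \Gamma^{\beta k}_{\lambda^2}/G$.
By definition,
\[
  \cP_{\Gamma^\infty_{\lambda^2}/G}
  := \text{the $\square$-closure of } \bigcup_{k=1}^\infty \cP_{W_k}.
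\]
For $G = \{1\}$ this is the \emph{virtual infinite-dimensional Gaussian
space} $\cP_{\Gamma^\infty_{\lambda^2}}$, and for $G = S^1$ it is its
\emph{Hopf quotient}.

We now parametrize all the spaces at once.
Take independent standard Gaussian variables $g_1,g_2,\ldots : I \to F$ on
the probability space $(I,\cL^1)$.
After a change on a null set, $g_1$ vanishes nowhere.
Define
\[
  v_k := (g_1,\dots,g_k),\qquad
  a_n := \frac{\sqrt{m_n}}{\|v_{n+1}\|},\qquad
  x_n := r_n\frac{v_{n+1}}{\|v_{n+1}\|} = \lambda_n a_n v_{n+1}.
\]
The law of $v_{n+1}$ is rotation invariant, so $x_n$ is uniformly
distributed on $S^{m_n}(r_n)$.
Hence
\[
  \varphi_n := [x_n] \qquad\text{and}\qquad \omega_k := [\lambda v_k]
\]
are parameters of $X_n$ and $W_k$, respectively.
Since $\|v_{n+1}\|^2$ is the sum of the squares of $m_n+1$ independent real
standard Gaussian variables, the law of large numbers gives
\begin{equation} \label{eq:LLN}
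  a_n \to 1 \quad\text{almost everywhere on $I$.}
\end{equation}

For either choice of the distance, and for $z,w \in S^{m_n}(r_n)$,
\begin{equation} \label{eq:dist}
  \min_{u \in G} \|z-uw\| \le d_{X_n}([z],[w])
  \le \min_{u \in G} r_n\angle(z,uw),
\end{equation}
where $\angle \in [\,0,\pi\,]$ is the angle between two vectors.
These bounds are all that we use about $d_{X_n}$.

\section{Estimates of observable diameter and separation distance}

In this section we show that both invariants of $X_n$ are of order
$\lambda_n$.

\begin{lem} \label{lem:mean}
  Every $1$-Lipschitz function $f : X_n \to \R$ satisfies
  \[
    \iint |f(x)-f(y)| \, d\mu_{X_n}(x)\,d\mu_{X_n}(y) \le \pi\lambda_n.
  \]
\end{lem}

\begin{proof}
  Write $m := m_n$.
  We lift $f$ to $S^m(r_n)$, where it is $1$-Lipschitz for the Riemannian
  distance by \eqref{eq:dist}.
  Let $dU$ be the Haar probability measure on $O(m+1)$.
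  Averaging $f\circ U$ against smooth probability densities concentrated
  near the identity approximates $f$ uniformly by smooth $1$-Lipschitz
  functions.
  So we may assume that $f$ is smooth and $\|\nabla f\| \le 1$.

  Join two points $x$ and $y$ by a unit-speed geodesic $c$ of length
  $\ell \le \pi r_n$.
  For fixed $t$, the pair $(Uc(t),Uc'(t))$ is uniformly distributed on the
  unit tangent bundle.
  At each point $p$, the mean of $\langle \nabla f(p),w\rangle^2$ over the
  unit tangent vectors $w$ is $\|\nabla f(p)\|^2/m \le 1/m$.
  By the Cauchy-Schwarz inequality,
  \begin{align*}
    \int |f(Ux)-f(Uy)|\,dU
    &\le \int_0^\ell\!\!\int
      |\langle \nabla f(Uc(t)),Uc'(t)\rangle|\,dU\,dt\\
    &\le \frac{\pi r_n}{\sqrt{m}} = \pi\lambda_n.
  \end{align*}
  Now integrate in $x$ and $y$, and note that each $U$ preserves the
  uniform measure.
\end{proof}

\begin{prop} \label{prop:order}
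  \begin{enumerate}
  \item For $0 < \kappa < 1/2$ and every $n$,
    \[
      \ObsDiam(X_n;-\kappa) \le \frac{2\pi\lambda_n}{\kappa},
      \qquad
      \Sep(X_n;\kappa,\kappa) \le \frac{\pi\lambda_n}{\kappa^2}.
    \]
  \item Given $\kappa_0,\dots,\kappa_N > 0$ with $\sum_i \kappa_i < 1$,
    there is $c > 0$ such that
    $\Sep(X_n;\kappa_0,\dots,\kappa_N) \ge c\lambda_n$ for all large $n$.
  \item There is $c > 0$ such that $\ObsDiam(X_n;-1/3) \ge c\lambda_n$ for
    all large $n$.
  \end{enumerate}
\end{prop}

\begin{proof}
  We prove (1).
  Let $f$ be $1$-Lipschitz.
  By Lemma \ref{lem:mean}, some point $y$ satisfies
  $\int |f-f(y)|\,d\mu_{X_n} \le \pi\lambda_n$.
  By Markov's inequality, $|f-f(y)| \le \pi\lambda_n/\kappa$ on a set of
  measure at least $1-\kappa$, which gives the first bound.
  If $A_0$ and $A_1$ have measure at least $\kappa$, then Lemma
  \ref{lem:mean} for $f = d_{X_n}(\cdot,A_0)$ yields
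  $\kappa^2 d_{X_n}(A_0,A_1) \le \pi\lambda_n$, which gives the second.

  We prove (2).
  The function $h([z_1,\dots,z_{n+1}]) := |z_1|$ is $1$-Lipschitz on $X_n$
  by \eqref{eq:dist}, and by \eqref{eq:LLN},
  \[
    \lambda_n^{-1}\,h\circ\varphi_n = a_n|g_1| \to |g_1|
    \quad\text{almost everywhere.}
  \]
  The law of $|g_1|$ has no atoms.
  We can therefore choose $c > 0$ and open intervals $J_0,\dots,J_N$ at
  mutual distances at least $c$ such that
  $\cL^1(|g_1| \in J_i) > \kappa_i$.
  By Fatou's lemma, the sets $h^{-1}(\lambda_nJ_i)$ have measure greater
  than $\kappa_i$ for large $n$.
  Their mutual distances are at least $c\lambda_n$, and (2) follows.

  For (3), take $N = 1$ and $\kappa_0 = \kappa_1 = 1/3$ above.
  For large $n$, any Borel set of $h_*\mu_{X_n}$-measure at least $2/3$
  meets both $\lambda_nJ_0$ and $\lambda_nJ_1$, so its diameter is at least
  $c\lambda_n$.
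\end{proof}

\section{Limits of spheres and projective spaces}

We need one more inequality.
It says that, on bounded scales, the radial projection to a large sphere is
almost $1$-Lipschitz outside a slightly smaller ball.

\begin{lem} \label{lem:radial}
  Let $r,D > 0$ and $0 < \theta < 1$, and let $z,w$ be Euclidean vectors of
  norm at least $\theta r$.
  If $0 \le \delta \le \min\{D,\,r\angle(z,w)\}$, then
  \[
    \delta \le \|z-w\| + (1-\theta)D + \frac{D^3}{24r^2}.
  \]
\end{lem}

\begin{proof}
  The law of cosines reads
  \[
    \|z-w\|^2 = (\|z\|-\|w\|)^2
    + 4\|z\|\,\|w\|\sin^2\frac{\angle(z,w)}{2}.
  \]
  Since $\delta/r \le \angle(z,w) \le \pi$, we get
  \[
    \|z-w\| \ge 2\theta r\sin\frac{\delta}{2r}
    \ge \theta\Bigl(\delta-\frac{\delta^3}{24r^2}\Bigr)
    \ge \delta-(1-\theta)D-\frac{D^3}{24r^2}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
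  Parts (1) and (2) are immediate from Proposition \ref{prop:order}.
  To prove (3), we assume $\lambda_n \to \lambda \in (\,0,+\infty\,)$, put
  $\cP := \cP_{\Gamma^\infty_{\lambda^2}/G}$, and check the two conditions
  of Definition \ref{defn:weak}.

  We first verify (i).
  By the triangle inequality, the spaces $Y$ with
  $\square(Y,\cP_{X_n}) \to 0$ form a $\square$-closed set.
  It is thus enough to consider $Y \prec W_k$ for some $k$.
  Let $f : W_k \to Y$ be $1$-Lipschitz and measure-preserving, and let
  $0 < \varepsilon < 1$.
  By \eqref{eq:LLN}, the set
  \[
    I_n := \{\,|\lambda_na_n-\lambda|\,\|v_k\| \le \varepsilon/2\,\}
    \subset I
  \]
  has measure tending to $1$.
  For $n \ge k$, the first $k$ coordinates of $x_n$ are
  $\lambda_na_nv_k$.
  Hence, for $s,t \in I_n$ and $u \in G$,
  \[
    \|\lambda v_k(s)-u\lambda v_k(t)\|
    \le \|x_n(s)-ux_n(t)\| + \varepsilon.
  \]
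  Minimizing over $u$ and using \eqref{eq:dist}, we obtain
  \[
    d_Y(f\omega_k(s),f\omega_k(t))
    \le d_{W_k}(\omega_k(s),\omega_k(t))
    \le d_{X_n}(\varphi_n(s),\varphi_n(t)) + \varepsilon.
  \]
  Lemma \ref{lem:key}, applied to $\varphi_n$ and $f\circ\omega_k$, gives
  $\square(Y,\cP_{X_n}) \le \varepsilon$ for all large $n$.
  This proves (i).

  We next verify (ii).
  Suppose that $\liminf_{n\to\infty}\square(Y,\cP_{X_n}) = 0$, and let
  $0 < \varepsilon < 1/3$.
  Take a bounded Borel set $K \subset Y$ with
  $\mu_Y(K) \ge 1-\varepsilon$, put $D := \diam K + \varepsilon$, and choose
  $0 < \theta < 1$ with $(1-\theta)D \le \varepsilon$.
  We have $r_n \to +\infty$, and
  $\|\lambda v_{n+1}\|/r_n = \lambda/(\lambda_na_n) \to 1$ almost
  everywhere.
  So we can fix $n$ and $Y' \prec X_n$ such that
  \[
    \square(Y,Y') < \varepsilon,\qquad
    \frac{D^3}{24r_n^2} \le \varepsilon,\qquad
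    \cL^1(\|\lambda v_{n+1}\| < \theta r_n) \le \varepsilon.
  \]
  Let $\chi : I \to Y$, $\chi' : I \to Y'$, and $J \subset I$ be the
  parameters and the Borel set provided by $\square(Y,Y') < \varepsilon$.
  The closure $K'$ of $\chi'(J \cap \chi^{-1}(K))$ then satisfies
  \[
    \diam K' \le D, \qquad \mu_{Y'}(K') \ge 1-2\varepsilon.
  \]
  Take a measure-preserving $1$-Lipschitz map $f : X_n \to Y'$.
  Then $\psi := f\circ\varphi_n$ is a parameter of $Y'$, and
  \[
    I_0 := \psi^{-1}(K') \cap \{\,\|\lambda v_{n+1}\| \ge \theta r_n\,\}
  \]
  has measure at least $1-3\varepsilon$.

  Let $s,t \in I_0$ and $u \in G$, and put $z := \lambda v_{n+1}(s)$ and
  $w := u\lambda v_{n+1}(t)$.
  The distance $\delta := d_{Y'}(\psi(s),\psi(t))$ is at most $D$ by the
  choice of $K'$, and at most $r_n\angle(z,w)$ by \eqref{eq:dist}.
  Lemma \ref{lem:radial} therefore gives
  $\delta \le \|z-w\| + 2\varepsilon$.
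  Minimizing over $u$, we obtain
  \[
    d_{Y'}(\psi(s),\psi(t))
    \le d_{W_{n+1}}(\omega_{n+1}(s),\omega_{n+1}(t)) + 2\varepsilon.
  \]
  Lemma \ref{lem:key}, applied to $\omega_{n+1}$ and $\psi$, gives
  $\square(Y',\cP_{W_{n+1}}) \le 3\varepsilon$, and hence
  $\square(Y,\cP) \le 4\varepsilon$.
  As $\varepsilon$ is arbitrary and $\cP$ is $\square$-closed, $Y$ belongs
  to $\cP$.
  This proves (ii), and with it the theorem.
\end{proof}

\end{document}
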